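\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\VCdim}{\operatorname{VCdim}}
\newcommand{\VCcol}{\operatorname{VC}^{col}_{k,r}}
\newcommand{\Tv}{\operatorname{Tv}_{\mathcal C}}

\title{A Short Proof of the Colorful VC-dimension Bound\\ and its Tverberg Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keller and Smorodinsky proved that a hypergraph of VC-dimension $v$ has colorful $(k,r)$-VC-dimension $O(kv\log(kvr))$, and deduced Tverberg theorems for separable convexity spaces. Their proof counts rainbow partitions using the Bregman--Minc inequality for permanents.

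We give a short proof that needs only the Perles--Sauer--Shelah lemma and a union bound. The idea is to take a random rainbow partition and compare each part with the first one. One further step improves the bound to $O(kv\log(2k))$, which is independent of $r$. Consequently, in a separable convexity space with Radon number $D$, any $O(D^2\log D)$ color classes of size $r$ have a rainbow Tverberg partition. Forgetting the colors recovers the bound $O(D^2r\log D)$ of Cho, Holmsen, Jung and Liu on the Tverberg number.
\end{abstract}

\section{Introduction}

Suppose that a set of points is divided into color classes of size $r$. We wish to deal out each class among $r$ parts, one point to a part, so that any $k$ ranges that contain parts must intersect. Keller and Smorodinsky~\cite{KS26} showed that this is always possible when the ranges have bounded VC-dimension and there are enough colors. This is their colorful VC-dimension bound, from which the geometric results of their paper are derived. In this paper we give a simpler proof of that bound, and then strengthen it.

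The geometric setting is that of a \emph{convexity space} $(X,\mathcal C)$: a nonempty set $X$ with an intersection-closed family $\mathcal C$ of \emph{convex} subsets, among them $\emptyset$ and $X$. We write $\conv(A)$ for the least convex superset of $A$. A \emph{halfspace} is a convex set with a convex complement. The space is \emph{separable} if any two disjoint convex sets lie in complementary halfspaces.\footnote{The definitions in~\cite{KS26} also ask for closure under nested unions and for separation of points from convex sets. We never use the former, and we use the latter only in Section~\ref{sec:weak}.} The \emph{Tverberg number} $\Tv(r)$ is the least $N$ such that any $N$ points can be split into $r$ parts whose convex hulls share a point, and $D=\Tv(2)\ge2$ is the \emph{Radon number}. All logarithms are to base $2$.

\subsection{Background}

\paragraph{VC-dimension and colorful shattering.}
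Let $H=(V,E)$ be a hypergraph. Its \emph{traces} on a set $U\subseteq V$ are the sets $e\cap U$ with $e\in E$, and $\VCdim(H)$ is the largest size of a finite set all of whose subsets are traces. The only result on hypergraphs that we use is the following.

\begin{lemma}[Perles--Sauer--Shelah~\cite{Sauer72,Shelah72}]\label{lem:sauer}
If $\VCdim(H)\le v$ and $m\ge v\ge1$, then $H$ has at most $\sum_{i=0}^v\binom mi\le(3m/v)^v$ traces on any set of $m$ vertices.
\end{lemma}

By a \emph{colored set} we mean $\ell$ pairwise disjoint classes $C_1,\ldots,C_\ell\subseteq V$ of a common size $r\ge2$. An ordered partition $(R_1,\ldots,R_r)$ of their union is \emph{rainbow} if each part has exactly one point in each class. Following~\cite{KS26}, the colored set is \emph{colorfully $(k,r)$-shattered} if in every rainbow partition one can find $k$ distinct parts, and a hyperedge containing each of them, such that these $k$ hyperedges have no common point. The supremum of the values of $\ell$ for which such a colored set exists is the \emph{colorful VC-dimension} $\VCcol(H)$.

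\begin{theorem}[Keller--Smorodinsky~\cite{KS26}]\label{thm:KS}
Let $v\ge1$, $r\ge2$ and $1\le k\le r$. If $\VCdim(H)\le v$, then $\VCcol(H)=O(kv\log(kvr))$.
\end{theorem}

The proof in~\cite{KS26} assigns to each rainbow partition a certificate made of $k$ labels and $k$ traces. It expresses the number of partitions that fit a given certificate as a product of permanents, and estimates these by the Bregman--Minc inequality~\cite{Bregman73}. Independently, Ge, Shu and Xu~\cite{GSX26} proved a rainbow partition theorem for unions of convex sets in $\mathbb R^d$, and the same inequality is among their tools.

\paragraph{Tverberg numbers of separable convexity spaces.}
The weak Eckhoff conjecture predicts that $\Tv(r)=O(Dr)$ in every convexity space. P\'alv\"olgyi~\cite{Palvolgyi22} established linear growth in $r$ for fixed $D$. For separable spaces, Alon and Smorodinsky~\cite{AS26} obtained $O(Dr^2\log r)$, and Keller and Smorodinsky deduced from Theorem~\ref{thm:KS} the bound $O(D^2r\log r)$ for $r>D$.

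Cho, Holmsen, Jung and Liu~\cite{CHJL26} then proved that $\Tv(r)=O(D^2r\log D)$, assuming only that points can be separated from convex sets. They take a centerpoint, and apply the $\varepsilon$-net theorem~\cite{HW87} to show that many blocks of a random partition are $\varepsilon$-nets. They also give a colored version with $O(D^2\log D)$ classes of size $O(D^2r\log D)$. These arguments leave some blocks or points unused, whereas Theorem~\ref{thm:KS} requires every class to be dealt out completely.

\subsection{Our results}

\paragraph{A short proof of the colorful VC-dimension bound.}
We look for a rainbow partition with the following property:
\begin{equation}\label{eq:star}
\text{every hyperedge that contains one of the parts misses fewer than $\ell/k$ points of $R_1$.}\tag{$*$}
\end{equation}
If \eqref{eq:star} holds, then $k$ such hyperedges together miss fewer than $\ell=|R_1|$ points of $R_1$, so they have a common point. Hence one partition satisfying \eqref{eq:star} shows that the colored set is not colorfully $(k,r)$-shattered. The advantage of \eqref{eq:star} is that it can be checked on one hyperedge and two parts at a time.

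\begin{theorem}[Colorful VC-dimension bound]\label{thm:main}
Let $v,k\ge1$ and $r\ge2$ be integers, and let $\VCdim(H)\le v$. Every colored set with $\ell\ge2k(v\log(6k)+\log r)$ classes of size $r$ has a rainbow partition satisfying \eqref{eq:star}. In particular, for $k\le r$,
\[
\VCcol(H)<2k\bigl(v\log(6k)+\log r\bigr).
\]
\end{theorem}

The right-hand side is at most $8kv\log(kvr)$, so this contains Theorem~\ref{thm:KS} for all values of the parameters.

\paragraph{Removing the dependence on $r$.}
The term $\log r$ comes from a union bound over the parts. It can be avoided by cutting the parts in two and reassembling the pieces. This refinement is not needed for Theorem~\ref{thm:KS}.

\begin{theorem}[A bound independent of $r$]\label{thm:free}
The partition in Theorem~\ref{thm:main} also exists whenever $\ell\ge6kv\log(36k)$. In particular, $\VCcol(H)<6kv\log(36k)$ for $k\le r$.
\end{theorem}

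\paragraph{Tverberg theorems.}
Applying these bounds to halfspaces, as in~\cite{KS26}, gives the following.

\begin{theorem}[Colorful $k$-wise Tverberg theorem]\label{thm:tverberg}
Let $(X,\mathcal C)$ be a separable convexity space with Radon number $D$, let $k\ge1$ and $r\ge2$, and let
\[
\ell\ge\min\bigl\{2k(D\log(6k)+\log r),\ 6kD\log(36k)\bigr\}.
\]
Then any $\ell$ disjoint classes of size $r$ in $X$ have a rainbow partition in which any $k$ or fewer of the sets $\conv(R_i)$ have a common point. If $k\ge D-1$, then all $r$ of them have a common point.
\end{theorem}

\begin{corollary}[Tverberg numbers]\label{cor:uncolored}
With $\ell$ as in Theorem~\ref{thm:tverberg}, any set of at least $\ell r$ points can be split into $r$ parts, any $k$ or fewer of which have intersecting convex hulls. Moreover,
\[
\Tv(r)\le r\left\lceil\min\bigl\{2D(D\log(6D)+\log r),\ 6D^2\log(36D)\bigr\}\right\rceil.
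\]
\end{corollary}

The first term of each minimum relies on Theorem~\ref{thm:main} alone. It already gives the bounds of~\cite{KS26}: $O(kD\log(kDr))$ colors, and $\Tv(r)=O(D^2r\log r)$ for $r>D$. The second term recovers the bound of~\cite{CHJL26} in terms of $D$, and extends it to color classes of size exactly $r$. To our knowledge, this is the first bound for such classes in separable spaces that does not grow with $r$. The other applications in~\cite{KS26} are deduced there from Theorem~\ref{thm:KS}, and we do not repeat them.

\paragraph{Relation to earlier arguments.}
Conditioning on the union of two samples is the symmetrization of Vapnik and Chervonenkis~\cite{VC71}, and our probability estimate is the one in the second half of Haussler and Welzl's proof of the $\varepsilon$-net theorem~\cite{HW87}. Making the parts into nets for a common set is the strategy of~\cite{CHJL26}. Random rainbow partitions were used for Euclidean Tverberg problems by Sober\'on~\cite{Soberon18}.

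What we add is the choice of $R_1$ as the common set, and the reassembling step in Theorem~\ref{thm:free}. With this choice, the auxiliary sample of the symmetrization is itself the set being approximated. The first half of the $\varepsilon$-net proof, a concentration estimate relating that sample to the ground set, is therefore unnecessary.

\paragraph{Organization of the paper.}
Section~\ref{sec:vc} proves Theorems~\ref{thm:main} and~\ref{thm:free}, and Section~\ref{sec:tverberg} derives the Tverberg theorems. Section~\ref{sec:weak} treats spaces in which only points can be separated from convex sets.

\section{Colorful VC-dimension and random rainbow partitions}\label{sec:vc}

Given a rainbow partition $(R_1,\ldots,R_r)$, call a set $T\subseteq V$ a \emph{net} if every hyperedge containing $T$ misses fewer than $\ell/k$ points of $R_1$. The part $R_1$ is a net, and \eqref{eq:star} says that the other parts are nets too.

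\subsection{The short proof}

\noindent\textbf{Theorem~\ref{thm:main} -- restatement} (Colorful VC-dimension bound).
If $\VCdim(H)\le v$ and $\ell\ge2k(v\log(6k)+\log r)$, then some rainbow partition satisfies \eqref{eq:star}, and the colored set is not colorfully $(k,r)$-shattered.

\begin{proof}
Choose a rainbow partition uniformly at random. Fix $i\ge2$ and condition on the set $U=R_1\cup R_i$. It consists of $\ell$ pairs, one of each color, and independent fair coins decide which point of each pair goes to $R_1$ and which to $R_i$.

If $R_i$ is not a net, then $R_i\subseteq A$ for some trace $A$ on $U$ with $|U\setminus A|\ge\ell/k$. For a fixed such $A$, this inclusion requires all points of $U\setminus A$ to go to $R_1$. That is impossible if two of them form a pair, and has probability $2^{-|U\setminus A|}\le2^{-\ell/k}$ otherwise. By Lemma~\ref{lem:sauer} there are at most $(6\ell/v)^v$ traces on $U$. Write $\ell=kvt$. Then $t\ge4$, so $t\le2^{t/2}$, and
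\[
\Pr[R_i\text{ is not a net}]\le\bigl(6kt\,2^{-t}\bigr)^v\le(6k)^v\,2^{-\ell/(2k)}\le\frac1r.
\]

There are only $r-1$ values of $i$, so with positive probability all the parts are nets. For such a partition, any $k$ hyperedges that contain parts miss fewer than $k\cdot\ell/k=|R_1|$ points of $R_1$ in total, and so they intersect.
\end{proof}

\subsection{Removing the dependence on \texorpdfstring{$r$}{r}}

\noindent\textbf{Theorem~\ref{thm:free} -- restatement} (A bound independent of $r$).
If $\VCdim(H)\le v$ and $\ell\ge6kv\log(36k)$, then some rainbow partition satisfies \eqref{eq:star}.

\begin{proof}
Choose a rainbow partition uniformly at random, and independently declare each color \emph{left} or \emph{right} by a fair coin. For $i\ge2$, this cuts $R_i$ into a left piece $L_i$ and a right piece $M_i$.

Fix $i\ge2$ and condition on $U=R_1\cup R_i$. If $L_i$ is not a net, then $L_i\subseteq A$ for some trace $A$ on $U$ such that $U\setminus A$ has points of at least $\ell/k$ different colors. Fix such an $A$, and fix one point of $U\setminus A$ in each of these colors. These points fall into $L_i$ independently, each with probability $1/4$. Hence $L_i\subseteq A$ has probability at most $(3/4)^{\ell/k}\le2^{-\ell/(3k)}$. Write $\ell=3kvt$, so that $t\ge2\log(36k)\ge4$. By Lemma~\ref{lem:sauer},
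\[
\Pr[L_i\text{ is not a net}]\le\bigl(18kt\,2^{-t}\bigr)^v\le\bigl(18k\,2^{-t/2}\bigr)^v\le\frac12.
\]
By symmetry, the same holds for $M_i$.

It follows that in some outcome at least $r-1$ of the $2(r-1)$ pieces are nets. In other words, the number of right pieces that are nets is at least the number of left pieces that are not. We can therefore match the left pieces bijectively with the right pieces so that every matched pair includes a net. Keep $R_1$, and take the unions of the matched pairs as the other parts. This is again a rainbow partition, and all its parts are nets, since a superset of a net is a net.
\end{proof}

\section{From rainbow partitions to Tverberg theorems}\label{sec:tverberg}

\subsection{Halfspaces and the Helly number}

The passage to convex hulls follows~\cite{AS26,KS26}. We include the two short arguments that it needs.

\begin{lemma}\label{lem:halfspaces}
Let $(X,\mathcal C)$ be a convexity space with Radon number $D$.
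\begin{enumerate}
\item[(a)] The hypergraph of halfspaces on $X$ has VC-dimension less than $D$.
\item[(b)] If the space is separable, then convex sets $K_1,\ldots,K_m$ with no common point can be enlarged to halfspaces with no common point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any $D$ points split into sets $A$ and $B$ with intersecting hulls. A halfspace whose trace on these points is $A$ would contain $\conv(A)$ and avoid $\conv(B)$, which is impossible.

(b) For $j=1,\ldots,m$ in turn, the intersection of the current sets other than $K_j$ is convex and disjoint from $K_j$. Replace $K_j$ by a halfspace that contains it and avoids this intersection. The total intersection remains empty at every step.
\end{proof}

As in~\cite{KS26,CHJL26}, we also use Levi's classical bound on the Helly number.

\begin{lemma}[Levi~\cite{Levi51}]\label{lem:levi}
In a convexity space with Radon number $D$, a finite family of convex sets has a common point provided that any $D-1$ or fewer of its members do.
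\end{lemma}

\subsection{The colorful and uncolored consequences}

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
By Lemma~\ref{lem:halfspaces}(a), we may apply Theorem~\ref{thm:main} or Theorem~\ref{thm:free} to the halfspaces with $v=D$. This gives a rainbow partition satisfying \eqref{eq:star}, so any $k$ or fewer halfspaces that contain parts have a common point. By Lemma~\ref{lem:halfspaces}(b), so do any $k$ or fewer of the sets $\conv(R_i)$. The last assertion follows from Lemma~\ref{lem:levi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uncolored}]
Group $\ell r$ of the points into $\ell$ classes of size $r$, apply Theorem~\ref{thm:tverberg}, and put any leftover points into $R_1$. For the bound on $\Tv(r)$, take $k=D$.
\end{proof}

\section{A remark on separating points from convex sets}\label{sec:weak}

Call a space \emph{weakly separable} if for every convex set $K$ and every point $x\notin K$, some halfspace contains $K$ but not $x$. For such spaces, Keller and Smorodinsky obtain a rainbow Tverberg partition from $O(D^3\log D\log r)$ classes of size $r>D$, under an additional compactness assumption. Property \eqref{eq:star} lets us use the centerpoint argument of~\cite{CHJL26} instead, with no loss in the bound and no compactness.

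\begin{theorem}
In a weakly separable convexity space with Radon number $D$, any $\ell\ge6D^2\log(36D)$ disjoint classes of size $r\ge2$ have a rainbow partition with $\bigcap_{i=1}^r\conv(R_i)\neq\emptyset$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:halfspaces}(a) uses no separation, so Theorem~\ref{thm:free} with $k=v=D$ gives a rainbow partition satisfying \eqref{eq:star} for the halfspaces. Call $Q\subseteq R_1$ \emph{large} if $|R_1\setminus Q|<\ell/D$. Any $D$ large sets intersect, so by Lemma~\ref{lem:levi} some point $x$ lies in the hulls of all large sets.

If a halfspace $h$ contains $R_i$, then $h\cap R_1$ is large by \eqref{eq:star}, and so $x\in\conv(h\cap R_1)\subseteq h$. By weak separability, $x\in\conv(R_i)$ for every $i$.
\end{proof}

\end{document}
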